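\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\bd}{\partial}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\rmv}{\smallsetminus}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{convention}{Conventions}

\title{Cutting fiber surfaces and one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buck, Ishihara, Rathbun and Shimokawa that
determines when a fiber surface cut along an arc is again a fiber surface. The total
intersection number of the arc with its monodromy image is read off as the number of times
one generator occurs in a relator. No handle addition theorem or Dehn surgery theorem is
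used, and the one fact we need about relators is proved in full.
\end{abstract}

\maketitle

\section{Introduction}

An oriented link is \emph{fibered} when its complement is swept out by Seifert surfaces
that form a bundle over the circle. The return map of the bundle, called the
\emph{monodromy}, determines the link together with the ambient manifold. It should
therefore be possible to tell from the monodromy whether a given modification of a fiber is
still a fiber.

The simplest modification is a cut along an arc. If the arc meets its monodromy image only
at the endpoints, and the image leaves those endpoints on opposite sides, then the cut
removes a plumbed Hopf annulus \cite[Theorem 4.2]{Goo}, \cite[Theorem 2.3]{CowLac}. Buck,
Ishihara, Rathbun and Shimokawa \cite{BIRS} discovered that exactly one other kind of arc
leaves a fiber, and they applied this to band surgeries and crossing changes between
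fibered links.

They gave two proofs, which are the only ones we know of. The first builds two auxiliary
sutured manifolds, proves a uniqueness statement for a compressing disk, decomposes along a
maximal family of product disks, and then invokes Wu's generalization of the handle
addition theorem \cite{Wu}. The second studies isotopies of $1$-bridge loops in order to
apply Ni's theorem on Dehn surgery in product manifolds \cite{Ni}. Here we replace these
arguments by a count of letters in a single word. Apart from the usual product criterion
for a fiber, the only $3$-dimensional fact we use is that a $1$-handle is cancelled by a
$2$-handle that runs over it once.

Section \ref{section:preliminaries} fixes notation and states the fact about free groups
that we need. In Section \ref{section:cutting} we prove:

\begin{thm}[{\cite[Theorem 1]{BIRS}}]\label{thm:main}
Let $F$ be a fiber of an oriented fibered link, with monodromy $h$ fixing $\bd F$
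pointwise. Let $F'$ be the result of cutting $F$ along a properly embedded arc $\alpha$.
Then $F'$ is a fiber for the oriented link $\bd F'$ if and only if $i_{total}(\alpha)=1$.
\end{thm}

\noindent (The number $i_{total}(\alpha)$ is defined in Section
\ref{section:preliminaries}.)
\smallskip

That the condition is sufficient follows from handle cancellation, as it does in
\cite{BIRS}. What is new is the proof of necessity. The complement of $F'$ has a
one-relator fundamental group. If $F'$ is a fiber, we find a generator that is trivial in
this group and occurs exactly $i_{total}(\alpha)$ times in the cyclically reduced relator.
By a special case of Magnus' Freiheitssatz \cite{Mag}, stated as Lemma \ref{lem:magnus}
below, the relator is then a single letter. (For an earlier use of the Freiheitssatz in the
study of $2$-handle additions, see for instance \cite{MasMenZha}.)

In Section \ref{section:magnus} we prove Lemma \ref{lem:magnus} by an Euler characteristic
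count, so the Freiheitssatz need not be assumed. The ideas of that section are due to
Louder and Wilton \cite{LouWil1,LouWil2} and to Duncan and Howie \cite{DunHow}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Arcs and fibers}

Throughout, $F$, $h$, $\alpha$ and $F'$ are as in Theorem \ref{thm:main}, and $I=[0,1]$.
The ambient manifold $M$ is any closed, connected, oriented $3$-manifold. Thus $F$ is
connected, although $F'$ may not be.

\begin{definition}[see \cite{Goo,BIRS}]
Isotope $h$, relative to $\bd F$, so that $\beta=h(\alpha)$ is transverse to $\alpha$
(endpoints included) and meets it in as few interior points as possible. Let $\rho$ be the
number of these points. The arc $\alpha$ is \emph{clean} if $\rho=0$ and
\emph{once-unclean} if $\rho=1$. It is \emph{alternating} if $\beta$ leaves the two
endpoints on opposite sides of $\alpha$, and \emph{non-alternating} otherwise. Its
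\emph{total intersection number} is
\[
i_{total}(\alpha)=
\begin{cases}
\rho+1 & \text{if $\alpha$ is alternating,}\\
\rho & \text{if $\alpha$ is non-alternating.}
\end{cases}
\]
\end{definition}

So the arcs with $i_{total}(\alpha)=1$ are the clean alternating ones and the once-unclean
non-alternating ones.

\begin{definition}
A $3$-manifold $X$ is a \emph{collar on} a surface $R\subset\bd X$ if
$(X,R)\cong(R\times I,R\times\set{0})$. For a Seifert surface $S\subset M$ with product
neighborhood $S\times[-1,1]$, we write $X(S)=\overline{M\rmv (S\times[-1,1])}$ and
$S^{\pm}=S\times\set{\pm1}\subset \bd X(S)$.
\end{definition}

In these terms, $S$ is a fiber if and only if $X(S)$ is a collar on $S^+$ (see
\cite{Gab}). No condition on $S^-$ is needed, because by uniqueness of boundary collars in
the surface $\overline{\bd X(S)\rmv S^+}$ the product structure can be adjusted to have
$S^-$ as its other end.

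\begin{convention}
We identify $X(F)$ with $F\times I$ so that the copies of a point $x\in F$ in $F^+$ and
$F^-$ are $(x,0)$ and $(h(x),1)$, respectively. For $x\in\bd F$, the segment
$\set{x}\times[-1,1]$ joining these copies becomes $\set{x}\times I$.
\end{convention}

\subsection{Words}

We write $\ncl{w}$ for the normal closure of $w$. The following lemma is proved in Section
\ref{section:magnus}.

\begin{lem}[Magnus \cite{Mag}]\label{lem:magnus}
Let $w$ be a cyclically reduced word in a basis of a free group, and let $s$ be an element
of that basis. If $s\in\ncl{w}$, then $w=s^{\pm1}$.
\end{lem}

\section{Cutting a fiber along an arc}\label{section:cutting}

In this section we prove Theorem \ref{thm:main}. Put $n=i_{total}(\alpha)$ and $X=X(F')$.

Cutting $F$ along $\alpha$ transfers a neighborhood of the disk $\alpha\times[-1,1]$ from
$F\times[-1,1]$ to its complement. Hence $X$ is obtained from $F\times I$ by attaching a
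$2$-handle along the curve
\[
J=U\cup(\beta\times\set{1}),\qquad\text{where}\quad
U=(\alpha\times\set{0})\cup(\bd\alpha\times I).
\]
Let $R\subset F\times\set{0}$ be the surface $(F')^+$, shrunk slightly into its own
interior. Then $F'$ is a fiber if and only if $X$ is a collar on $R$. The disk
$D=\alpha\times I$ cuts $F\times I$ into $F'\times I$, which is a collar on $R$. Thus $X$
is built from a collar on $R$ by attaching, away from $R$, a $1$-handle with co-core $D$
and a $2$-handle along $J$.

The curves $J$ and $\bd D$ cross at $\rho$ points of $F\times\set{1}$, and they also share
the arc $U$. If $\alpha$ is non-alternating, then $J$ leaves both ends of $U$ on the same
side of $\bd D$, and we push this arc of $J$ slightly to that side. If $\alpha$ is
alternating, we push it so that it crosses $\bd D$ once. From now on, therefore,
\begin{equation}\label{eq:crossings}
\text{$J$ meets $\bd D$ transversely, in exactly $n$ points.}
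\end{equation}

Suppose that $F'$ is connected, and let $G$ be the free group $\pi_1(F')=\pi_1(R)$. We
recover $F$ from $F'$ by gluing two arcs $\alpha_+,\alpha_-\subset\bd F'$. Join each of them
to the base point by a path in $F'$. These two paths form a loop $t$ in $F$, and
$\pi_1(F\times I)=G*\langle t\rangle$. They also allow us to regard any path in $F'$ with
ends on $\alpha_+\cup\alpha_-$ as an element of $G$. The disk $D$ cuts $J$ into arcs that
project to such paths $\gamma_1,\dots,\gamma_n$, giving elements $g_1,\dots,g_n\in G$.
Therefore
\begin{equation}\label{eq:presentation}
\pi_1(X)=(G*\langle t\rangle)/\ncl{w},\qquad w=t^{e_1}g_1\cdots t^{e_n}g_n,
\end{equation}
where $e_i=\pm1$ is the direction of the $i$th crossing. Indices are read modulo $n$. (If
$n=0$, then $w$ is an element of $G$.)

\begin{lem}\label{lem:reduced}
If $e_{i+1}=-e_i$, then $g_i\neq1$.
\end{lem}

\begin{proof}
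The hypothesis forces $n\ge2$, so $\rho\ge1$. Cutting along $\alpha$ divides $\beta$ into
consecutive arcs $\beta_0,\dots,\beta_\rho$, which are disjoint in $F'$. In the universal
cover of $F'$, call the lifts of $\alpha_\pm$ \emph{walls} and the lifts of the $\beta_j$
\emph{chords}. The chords are disjoint, and the interior of every wall contains exactly
$\rho$ ends of chords.

No chord has both ends on one wall. Otherwise some $\beta_j$ and a subarc of $\alpha_+$ or
$\alpha_-$ would form a null-homotopic simple closed curve, and so bound a disk in $F'$.
Take an innermost such disk. Since $\rho\ge1$, at least one of its two corners lies in the
interior of $F$. Pushing $\beta$ across the disk, with endpoints fixed, would then reduce
$\rho$.

Now suppose $g_i=1$. Since $e_{i+1}=-e_i$, both ends of $\gamma_i$ lie on the same one of
the arcs $\alpha_\pm$, so a lift of $\gamma_i$ begins and ends on a single wall $B$. Up to
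homotopy keeping its ends on $\alpha_+\cup\alpha_-$, each of the paths
$\gamma_1,\dots,\gamma_n$ is one of the $\beta_j$, with one exception. When $\alpha$ is
non-alternating, the arc of $J$ containing the push-off of $U$ gives the path that follows
$\beta_\rho$, then the whole of $\alpha_+$ or $\alpha_-$, and then $\beta_0$.

By the second paragraph, $\gamma_i$ must be this exceptional path. Its lift provides two
chords that run from the two endpoints of a wall $A\ne B$ to interior points of $B$. These
chords, together with $A$ and a subarc of $B$, bound a rectangle. The $\rho$ chords that
start in the interior of $A$ enter this rectangle and cannot return to $A$, so they end on
$B$, between the first two. This puts $\rho+2$ ends of chords in the interior of $B$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=1$, then the two handles cancel by \eqref{eq:crossings}. So $X$ is a collar on $R$,
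and $F'$ is a fiber.

Conversely, suppose $X$ is a collar on $R$. As $X$ is connected, so is $F'$, and
\eqref{eq:presentation} applies. The map $G\to\pi_1(X)$ is onto, so there is $g\in G$ with
$s=tg^{-1}\in\ncl{w}$. Adjoining $s$ to a basis of $G$ gives a basis of
$G*\langle t\rangle$. Substitute $t=sg$ in $w$. Since
\[
t\,g_i\,t^{-1}=s\,(gg_ig^{-1})\,s^{-1}
\qquad\text{and}\qquad
t^{-1}g_i\,t=g^{-1}(s^{-1}g_i\,s)\,g,
\]
Lemma \ref{lem:reduced} shows that no letter $s^{\pm1}$ cancels, even cyclically. Thus the
cyclically reduced form of $w$ in this basis contains exactly $n$ letters $s^{\pm1}$. By
Lemma \ref{lem:magnus}, $n=1$.
\end{proof}

\begin{rem}
Separating arcs and arcs fixed by $h$ need no separate treatment. Moreover, the proof of
necessity uses only that $R$ is connected and that $\pi_1(R)\to\pi_1(X)$ is onto, so this
condition is also equivalent to $i_{total}(\alpha)=1$.
\end{rem}

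\section{A direct proof of Lemma \ref{lem:magnus}}\label{section:magnus}

In this section $w$ is a nonempty cyclically reduced word. Let $C$ be a circle, subdivided
into directed edges that are labelled by basis elements so as to spell $w$. Because $w$ is
cyclically reduced, two distinct edges $p\to p'$ and $q\to q'$ with the same label have
$p\ne q$.

\begin{definition}
A \emph{height function} is a real function $f$ on the vertices of $C$ such that, for any
two edges $p\to p'$ and $q\to q'$ with the same label, the numbers $f(p)-f(q)$ and
$f(p')-f(q')$ are both positive, both negative, or both zero.
\end{definition}

An injective height function is a \emph{stacking} in the sense of Louder and Wilton. The
next lemma is theirs, and our proof is their tower argument recast as an extremal choice.

\begin{lem}[\cite{LouWil1}]\label{lem:heights}
If $w$ is not a proper power, then there is an injective height function.
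\end{lem}

\begin{proof}
Constant functions are height functions, so we may choose a height function $f$ that takes
as many values as possible. Form a graph $\Gamma$ from $C$ by identifying vertices of equal
height, and then identifying edges that have the same label, initial vertex and terminal
vertex. The loop $C\to\Gamma$ is onto and never backtracks. So $\Gamma$ is connected and has
no vertex of valence one. If $\Gamma$ is a circle, then $C\to\Gamma$ is a covering. It has
degree one because $w$ is not a proper power, and so $f$ is injective.

Otherwise $\dim H^1(\Gamma;\mathbb R)\ge2$, and there is a real $1$-cochain $z$ on $\Gamma$
that is not a coboundary but sums to zero around $C$. Its partial sums define a function
$u$ on the vertices of $C$ such that, for each edge $p\to p'$, the difference $u(p')-u(p)$
is the value of $z$ on the image of that edge. As $z$ is not a coboundary, $u$ does not
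descend to $\Gamma$. Hence $f+\varepsilon u$ takes more values than $f$ for small
$\varepsilon>0$. But it is still a height function. Indeed, strict inequalities persist.
And if two edges $p\to p'$ and $q\to q'$ with the same label have $f(p)=f(q)$, then they
have the same image in $\Gamma$, so that $u(p)-u(q)=u(p')-u(q')$. This contradicts the
choice of $f$.
\end{proof}

We will use van Kampen's lemma \cite[Chapter V, \S\S1--2]{LynSch}: every nonempty reduced
word in $\ncl{w}$ is the boundary label of a \emph{reduced diagram}. This is a finite
contractible planar $2$-complex with directed, labelled edges, in which the boundary of
each face spells $w^{\pm1}$, and no two faces are mirror images across a common edge. Thus
the sides and corners of each face correspond to the edges and vertices of $C$, and the two
sides of an interior edge correspond to \emph{distinct} edges of $C$ with the same label.

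The count of corners below is modeled on that of Duncan and Howie \cite{DunHow}. A
derivation of the full Freiheitssatz from stackings can be found in \cite{LouWil2}.

\begin{proof}[Proof of Lemma \ref{lem:magnus}]
Since $s$ is a product of conjugates of $w^{\pm1}$, the exponent sum of $s$ in $w$ is
$\pm1$. So $w$ is nonempty and is not a proper power, and it suffices to show that $w$
involves no basis element $x\ne s$. Suppose that it does.

Take a reduced diagram $\Delta$ with boundary label $s$. Its boundary consists of one vertex
and one edge, so $\Delta$ is a disk. Say it has $c_0$ vertices, $c_1$ edges and $c_2$ faces.
The faces have $2c_1-1$ sides in total, and hence $2c_1-1$ corners.

An injective height function, provided by Lemma \ref{lem:heights}, gives a height to every
corner. Of the two sides of an interior edge, one is strictly higher than the other at both
ends. Call that side \emph{upper} and the other \emph{lower}. Call the single side of the
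boundary edge upper. A corner is \emph{mixed} if it lies between an upper and a lower side
of its face, and \emph{pure} otherwise.

Around an interior vertex, neighboring corners have different heights. So a highest corner
there lies between two upper sides, and a lowest corner lies between two lower sides. This
gives at least $2(c_0-1)$ pure corners.

Every edge labelled $x$ is interior. So in each face, the side that corresponds to the
highest $x$-edge of $C$ is upper, and the side that corresponds to the lowest $x$-edge of
$C$ is lower. Each face therefore has at least two mixed corners.

Adding up, $2c_1-1\ge 2(c_0-1)+2c_2$. This says that $\chi(\Delta)=c_0-c_1+c_2\le\frac12$,
which is false for a disk.
\end{proof}

\end{document}
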